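\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\myparagraph}[1]{\medskip\noindent{\bf #1.} }
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\Crit}{\kw{Critical}}
\newcommand{\Sec}{\kw{Secure}}
\newcommand{\Clash}{\kw{Clash}}
\newcommand{\Leq}{\kw{Leq}}
\newcommand{\Hot}{\kw{Hot}}
\newcommand{\Cl}{\kw{Clause}}
\newcommand{\Or}{\kw{Or}}
\newcommand{\Tab}{\mathcal{T}}
\newcommand{\enc}{\kw{enc}}
\newcommand{\dec}{\kw{dec}}
\newcommand{\sigtwo}{\Sigma_2^p}
\newcommand{\pitwo}{\Pi_2^p}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\PNPpar}{\mathrm{P}^{\NP}_{\parallel}}
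\newcommand{\sym}[1]{\langle #1\rangle}

\title{The Complexity of Critical Tuples and Perfect Security}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tuple is \emph{critical} for a query if there is some database on which
deleting the tuple changes the answer. Miklau and Suciu showed that a view
discloses nothing about a secret query exactly when the two have no critical
tuple in common. They also stated that, for conjunctive queries,
non-criticality is $\pitwo$-complete. Their hardness proof was later found to
be incorrect, and Kostylev and Suciu left the complexity open between $\NP$
and $\pitwo$. We close this gap: non-criticality and perfect security are both
$\pitwo$-complete. The lower bound for non-criticality holds for a fixed tuple
over a fixed schema of binary relations, and, with one relation of arity four,
for queries without constants. We also show that the tuple must have arity at
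least two, unless the polynomial hierarchy collapses. For a unary tuple it
suffices to inspect linearly many canonical databases, and the problem can be
solved with one round of parallel calls to an $\NP$ oracle.
\end{abstract}

\section{Introduction}\label{sec:intro}

We study a setting in which the answer to a query is published, while the
database on which it was computed stays hidden. The owner of the data wants a
guarantee that the answer says nothing about a given sensitive fact. The
guarantee should be established before the data is known, so it has to cover
every instance of the schema. The same question comes up in view maintenance,
where one wants to know in advance that inserting or deleting a fact can never
affect a stored answer.

Miklau and Suciu \cite{MS07} isolated the relevant notion. A fact $t$ is
\emph{critical} for a query $Q$ if, on some instance, removing $t$ changes the
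answer to $Q$. They proved that a secret query and a view are statistically
independent, under all distributions that choose facts independently, exactly
when no fact is critical for both. This gives two decision problems for
conjunctive queries (CQs):
\begin{description}
\item[Criticality.] Is a given fact critical for a given CQ?
\item[Perfect security.] Do two given CQs have disjoint sets of critical facts?
\end{description}

\begin{example}\label{ex:calls}
Consider a source with relations $\kw{Flagged}$ and $\kw{Calls}$, and suppose
that its owner publishes the truth value of
\[
\kw{Flagged}(\text{Ann})\wedge\kw{Calls}(\text{Ann},\text{Bob})\wedge
\exists x\,y\,z~\kw{Flagged}(x)\wedge\kw{Calls}(x,y)\wedge\kw{Calls}(y,z).
\]
The fact $\kw{Flagged}(\text{Eve})$ is critical, since Eve may be the only
flagged person who starts a chain of two calls. The fact
$\kw{Flagged}(\text{Bob})$ is not, although a match of the query can use it
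and no atom of the query is redundant. Indeed, if a match sends $x$ to Bob,
then Bob has made a call, and so there is a second match that sends $x$ to Ann.
\end{example}

Non-criticality is easily seen to be in $\pitwo$, and Miklau and Suciu stated
that it is $\pitwo$-hard. Kostylev and Suciu \cite{KS18} reported that the
hardness proof is wrong. They could prove $\NP$-hardness, and they left the
exact complexity as an open problem.

\myparagraph{Our results}
We show that criticality is $\sigtwo$-complete (Theorem~\ref{thm:main}). It
follows that perfect security is $\pitwo$-complete, even for one Boolean view
and a secret that is a single fact (Corollary~\ref{cor:secure}). The claims of
\cite{MS07} are therefore true. The lower bound survives strong restrictions.
It holds over a two-element domain. It holds for a fixed schema of binary
relations and a fixed fact. With one relation of arity four, criticality is
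hard even for queries without constants.

The situation changes when the fact is unary. Here, whatever the arity of the
other relations, criticality can be decided in polynomial time with parallel
$\NP$ queries (Corollary~\ref{cor:unary}). So two is the least arity at which
the problem is $\sigtwo$-hard, unless the polynomial hierarchy collapses.

\myparagraph{Our techniques}
Criticality asks for the existence of an instance, like the schema-level
inference problems of Benedikt, Bourhis, ten Cate, Puppis and Vanden Boom
\cite{BBCPV}. The first and third items below adapt ideas from that paper.
\begin{itemize}
\item {\bf Disjunction via look-up tables.}
In \cite{BBCPV} a single CQ simulates a union of CQs. A visible relation holds
a truth table, and dummy facts satisfy the disjuncts that are switched off.
We have no visible relations, so we write the table into the query itself. An
instance may then add rows to the table, and we make the query tolerate this by
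including atoms that mix table entries with variables.
\item {\bf Interchangeable slots.}
The main obstacle to a lower bound comes from instances that describe only
\emph{part} of a truth assignment. On all of them the fact $t$ has to be
dispensable, and there are exponentially many parts to consider. We store an
assignment in slots that are not tied to particular propositional variables.
Slots can then be permuted, and the query needs only one disjunct for each
\emph{number} of slots.
\item {\bf Canonical witnesses.}
The schema-level upper bounds of \cite{BBCPV} replace the quantification over
instances by a test on one ``critical instance''. For unary facts we prove a
result of the same kind, with one candidate instance for each variable of the
query.
\end{itemize}

\myparagraph{Organization}
Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:def}
gives the definitions. Section~\ref{sec:general} determines the complexity of
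criticality, and Section~\ref{sec:unary} treats unary facts.
Section~\ref{sec:ext} covers fixed schemas, queries without constants, and
perfect security. Section~\ref{sec:conc} concludes.

\section{Related Work}\label{sec:related}

Critical tuples, their connection to security, and the $\pitwo$ upper bounds
are due to Miklau and Suciu \cite{MS07}. The closest work to ours is the note
of Kostylev and Suciu \cite{KS18}. Besides the $\NP$ lower bound for
non-criticality, it proves $\pitwo$-hardness for a \emph{relative} variant, in
which one specifies an atom of the query that has to be mapped to the tuple. In
the original problem any set of atoms may be mapped to the tuple, and a
reduction must control all of these sets. We know of no later improvement on
the $\NP$ lower bound.

Machanavajjhala and Gehrke \cite{MG06} relate perfect security to query
containment and identify tractable classes of CQs. Independence of queries from
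updates was studied by Levy and Sagiv \cite{LS93}. Bienvenu, Figueira and
Lafourcade \cite{BFL26} analyze the complexity of deciding whether a fact is
relevant to a query in a given database. In our problems there is no database
in the input.

Benedikt et al.\ \cite{BBCPV} take a logical approach to disclosure: they ask
whether the truth or falsity of a query follows from the visible relations and
a background theory. They mention the model of \cite{MS07} as a contrast and do
not study it. Both of the techniques that we take from them have earlier roots.
Truth tables were used to eliminate disjunction by Gottlob and Papadimitriou
\cite{GP03}, and critical instances were used in the analysis of chase
termination \cite{Mar09,GM14}.

\section{Definitions}\label{sec:def}

We fix an infinite set of \emph{values}, which includes $0$ and $1$. A
\emph{schema} is a finite set of relation names with arities. A \emph{fact}, or
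tuple, has the form $R(\bar a)$, where $\bar a$ consists of values. An
\emph{instance} is a finite set of facts. We write $I-t$ for $I\setminus\{t\}$.

A \emph{Boolean CQ} $Q$ is a finite set of atoms whose terms are variables and
\emph{constants}, that is, values. All variables are existentially quantified.
A \emph{homomorphism} from $Q$ to $I$ maps variables to values, fixes the
constants, and sends each atom of $Q$ to a fact of $I$. We write $I\models Q$
if there is one. Queries are Boolean from now on, since this only strengthens
the lower bounds.

\begin{definition}
An instance $I$ is a \emph{witness} for a CQ $Q$ and a fact $t$ if
$I\models Q$ and $I-t\not\models Q$. We put $\Crit(Q,t)=\kw{true}$, and call
$t$ \emph{critical} for $Q$, if there is a witness.
\end{definition}

Two consequences of the definition will be used often. Every homomorphism from
$Q$ to a witness has $t$ in its image. Every subset of a witness that satisfies
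$Q$ is again a witness.

\begin{definition}
For CQs $S$ (the \emph{secret}) and $V$ (the \emph{view}), we put
$\Sec(S,V)=\kw{true}$ if no fact is critical for both $S$ and $V$.
\end{definition}

The name is justified by the following result, which we quote only as
motivation.

\begin{theorem}[\cite{MS07}]\label{thm:ms}
Let $D$ be a finite set of values containing the constants of $S$ and $V$. The
events $I\models S$ and $I\models V$ are independent under every distribution
that includes the facts over $D$ independently if and only if no fact has both
a witness for $S$ and a witness for $V$ that use only values from $D$.
\end{theorem}

The image of a query in a witness is itself a witness. Hence the condition in
Theorem~\ref{thm:ms} coincides with $\Sec(S,V)$ as soon as $D$ is large enough
compared to the two queries.

Our reduction starts from the problem of evaluating a formula
$\forall\bar X\,\exists\bar Y\,\varphi$, with $\varphi$ in 3CNF, which is
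$\pitwo$-complete \cite{Sto76,Wra76}. We write $\PNPpar$ for polynomial time
with one round of parallel queries to an $\NP$ oracle.

\section{Critical Tuples of Arbitrary Arity}\label{sec:general}

This section proves our main result. We recall the upper bound, describe the
reduction, and then verify its two directions.

\begin{theorem}\label{thm:main}
The problem $\Crit(Q,t)$, as $Q$ ranges over Boolean CQs and $t$ over facts, is
$\sigtwo$-complete. Hardness holds for the fixed fact $t=R(1,1)$ and for
queries whose only constants are $0$ and $1$. It also holds if instances may
use only the values $0$ and $1$.
\end{theorem}

\myparagraph{Upper bound}
If there is a witness, there is one of the form $h(Q)$. So we guess $h$ and
check with a $\coNP$ test that $h(Q)-t\not\models Q$. This is the argument of
\cite{MS07}.

\subsection{The reduction}\label{subsec:reduction}

Let
\[
\Psi~=~\forall X_1\ldots X_n~\exists Y_1\ldots Y_r~\varphi
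\]
with $n\ge1$ and $\varphi$ in 3CNF. We construct a CQ $Q$ such that $t=R(1,1)$
is critical for $Q$ if and only if $\Psi$ is false.

Let $L$ be the set of the $2n$ literals over $X_1,\ldots,X_n$, in some fixed
order. Two literals \emph{clash} if they are equal or complementary. A list of
$n$ pairwise non-clashing literals from $L$ is the same thing as a truth
assignment to $X_1,\ldots,X_n$. For $\ell\in L$, let $\bar e_\ell\in\{0,1\}^L$
be the vector whose only $1$ is in position $\ell$.

\myparagraph{The look-up table}
The schema has binary relations $R$, $\Clash$ and $\Leq$, and a unary relation
$P_\ell$ for each $\ell\in L$. It also has relations $\Hot$, $\Cl$ and $\Or$,
of arities $2n+1$, $4$ and $n+2$. The \emph{table} $\Tab$ consists of the
following facts over $\{0,1\}$:
\begin{itemize}[itemsep=1pt]
\item $R(a,b)$ and $\Clash(a,b)$, for $(a,b)\neq(1,1)$;
\item $\Leq(a,b)$, for $a\le b$;
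\item $P_\ell(0)$, for $\ell\in L$;
\item $\Hot(0,\bar 0)$, and $\Hot(0,\bar e_\ell)$ and $\Hot(1,\bar e_\ell)$ for
$\ell\in L$;
\item $\Cl(a,b_1,b_2,b_3)$, for $a\le\max(b_1,b_2,b_3)$;
\item $\Or(\bar v)$, for the vectors $\bar v\in\{0,1\}^{n+2}$ with exactly one
$1$.
\end{itemize}
Note that $t\notin\Tab$. The query is
\[
Q~=~\Tab~\cup~\{\Or(u_0,\ldots,u_{n+1})\}~\cup~B_0\cup\cdots\cup B_{n+1}.
\]
The \emph{components} $B_j$ are sets of atoms with pairwise disjoint sets of
variables, and $u_j$ is a variable of $B_j$, called its \emph{switch}. The
components play the role of disjuncts. We call $B_0,\ldots,B_{n-1}$
\emph{blocks}, and $B_n,B_{n+1}$ \emph{tests}.

\myparagraph{The blocks}
Fix $0\le m\le n-1$. Besides $u_m$, the block $B_m$ has a variable $b^m$ and a
variable $x^m_{s,\ell}$ for each \emph{slot} $s\in\{1,\ldots,n\}$ and each
$\ell\in L$. We omit the superscript when the block is clear, and write
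$\bar x_s$ for the tuple $(x_{s,\ell})_{\ell\in L}$.

The slots $1,\ldots,m$ are the \emph{followers} of $B_m$, and the others are
\emph{free}. Slot $n$, which is always free, is the \emph{leader}. We write
$R\sym{y,z}$ for the two atoms $R(y,z)$ and $R(z,y)$, and similarly for
$\Clash$. For all slots $s,s'$ and all $\ell,\ell'\in L$, the block contains:
\begin{enumerate}[label=(B\arabic*),itemsep=1pt]
\item\label{b:leq} $\Leq(u_m,b)$, $\Leq(0,b)$ and $\Leq(x_{s,\ell},b)$;
\item\label{b:hot} $\Hot(b,\bar x_s)$ and $\Hot(b,\bar e_\ell)$;
\item\label{b:p} $P_\ell(x_{s,\ell})$;
\item\label{b:clash} $\Clash\sym{0,x_{s,\ell}}$, and also
$\Clash(x_{s,\ell},x_{s',\ell'})$ if $s\ne s'$ and $\ell,\ell'$ clash;
\item\label{b:zero} $R\sym{0,x_{s,\ell}}$;
\item\label{b:free} $R\sym{1,x_{s,\ell}}$, if $s$ is free;
\item\label{b:follow} $R\sym{x_{s,\ell},x_{n,\ell'}}$, if $s$ is a follower.
\end{enumerate}

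The intended reading is that $x_{s,\ell}=1$ when slot $s$ holds the literal
$\ell$. In an instance that stays close to the table, a block whose switch is
$1$ holds one literal in each slot. These literals form an assignment, and the
leader uses the fact $t$.

In an arbitrary instance, some slots may be mapped to values that have no such
meaning. A free slot that holds a literal still uses $t$. We will avoid $t$ by
turning that slot into a follower, under a leader that holds no literal. Not
every slot can be turned into a follower, so the set of followers has to depend
on the instance. But \ref{b:leq}--\ref{b:zero} are invariant under permutations
of the slots. For this reason one block for each number of followers is enough.

\myparagraph{The tests}
The test $B_n$ is the single atom $\Clash(u_n,u_n)$. The test $B_{n+1}$ has a
variable $z_\lambda$ for each literal $\lambda$ over
$X_1,\ldots,X_n,Y_1,\ldots,Y_r$. Its atoms are:
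\begin{itemize}[itemsep=1pt]
\item $P_\ell(z_\ell)$, for $\ell\in L$;
\item $\Clash(z_{Y_i},z_{\neg Y_i})$, for $1\le i\le r$;
\item $\Cl(u_{n+1},z_{\lambda_1},z_{\lambda_2},z_{\lambda_3})$, for each clause
$\lambda_1\vee\lambda_2\vee\lambda_3$ of $\varphi$.
\end{itemize}
This completes the definition of $Q$, which can be computed in polynomial time.

\subsection{Correctness}\label{subsec:correct}

Say that an instance $I$ \emph{activates} $B_j$ if some homomorphism from $B_j$
to $I$ sends $u_j$ to $1$. We first check that the components behave as
disjuncts.

\begin{lemma}\label{lem:switch}
If $\Tab\subseteq I$ and $I$ activates some component, then $I\models Q$.
\end{lemma}

\begin{proof}
Extend the activating homomorphism by sending all variables of the other
components to $0$. Each atom of those components becomes one of
\[
\begin{gathered}
\Leq(0,0),\quad \Hot(0,\bar0),\quad \Hot(0,\bar e_\ell),\quad P_\ell(0),\quad
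\Clash(0,0),\\
R(0,0),\quad R(0,1),\quad R(1,0),\quad \Cl(0,0,0,0),
\end{gathered}
\]
and these facts are in $\Tab$. Exactly one switch has value $1$ and the others
have value $0$, so the $\Or$ atom is also mapped into $\Tab$.
\end{proof}

In the first direction we choose the instance ourselves, so we can make sure
that the table has no unwanted rows.

\begin{lemma}\label{lem:false}
If $\Psi$ is false, then $Q$ and $t$ have a witness that uses only the values
$0$ and $1$.
\end{lemma}

\begin{proof}
Take an assignment to $X_1,\ldots,X_n$ that has no extension satisfying
$\varphi$. Let $\alpha_s\in\{X_s,\neg X_s\}$ be the literal on $X_s$ that it
makes true, and put
\[
I~=~\Tab~\cup~\{t\}~\cup~\{P_{\alpha_s}(1) : 1\le s\le n\}.
\]
In $B_0$, send $u_0$ and $b$ to $1$, and send $\bar x_s$ to
$\bar e_{\alpha_s}$. The atoms \ref{b:leq}--\ref{b:p} are clearly satisfied.
The atoms \ref{b:clash} are satisfied because $\alpha_s$ and $\alpha_{s'}$ do
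not clash for $s\neq s'$. The $R$-atoms are satisfied because $I$ contains all
four $R$-facts over $\{0,1\}$. Thus $I$ activates $B_0$, and $I\models Q$ by
Lemma~\ref{lem:switch}.

Suppose that $h$ is a homomorphism from $Q$ to $I-t$. The $\Or$ atom gives some
$j$ with $h(u_j)=1$.
\begin{itemize}
\item Suppose $j<n$. In the block $B_j$ we get $h(b)=1$ from \ref{b:leq}, and
then $h(x_{n,\ell})=1$ for some $\ell$ from \ref{b:hot}. Slot $n$ is free, so
an atom of \ref{b:free} is mapped to $t$. This is impossible.
\item Suppose $j=n$. Then $\Clash(1,1)\in I$, which is false.
\item Suppose $j=n+1$, and let $\Lambda=\{\lambda : h(z_\lambda)=1\}$. The
$\Cl$ atoms show that $\Lambda$ meets every clause. The $P_\ell$ atoms show
that $\Lambda\cap L\subseteq\{\alpha_1,\ldots,\alpha_n\}$. The $\Clash$ atoms
show that $\Lambda$ does not contain both $Y_i$ and $\neg Y_i$. So the chosen
assignment extends to one that satisfies $\varphi$, a contradiction.
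\end{itemize}
Hence $I-t\not\models Q$.
\end{proof}

In the second direction the instance is arbitrary.

\begin{lemma}\label{lem:true}
If $\Psi$ is true and $I\models Q$, then $I-t\models Q$.
\end{lemma}

\begin{proof}
Let $h$ be a homomorphism from $Q$ to $I$. We may assume that $t\in h(Q)$. We
have $\Tab\subseteq I-t$, because $\Tab$ is a set of ground atoms of $Q$ that
does not contain $t$. By Lemma~\ref{lem:switch}, it suffices to show that $I-t$
activates some component.

An atom that is mapped to $t$ belongs to a block. Fix such a block $B_m$, and
write
\[
\beta=h(b^m),\qquad a_{s,\ell}=h(x^m_{s,\ell}).
\]
Call a slot $s$ \emph{decided} if $a_{s,\ell}=1$ for some $\ell$, and in that
case choose one such literal $\ell_s$. Every $R$-atom of $B_m$ contains a
variable $x^m_{s,\ell}$, so at least one slot is decided. By \ref{b:leq}, it
follows that
\begin{equation}\label{eq:on}
\Leq(1,\beta)\in I.
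\end{equation}

\myparagraph{Case 1: every slot is decided}
If $\ell_s$ and $\ell_{s'}$ clash for some $s\ne s'$, then
$\Clash(1,1)\in I$ by \ref{b:clash}, and $I-t$ activates $B_n$.

Otherwise $\ell_1,\ldots,\ell_n$ form an assignment to $X_1,\ldots,X_n$, and
$P_{\ell_s}(1)\in I$ for every $s$ by \ref{b:p}. Since $\Psi$ is true, this
assignment has an extension that satisfies $\varphi$. Send each $z_\lambda$ to
the truth value of $\lambda$ under the extension, and send $u_{n+1}$ to $1$.
Every atom of $B_{n+1}$ is mapped either into $\Tab$ or to one of the facts
$P_{\ell_s}(1)$. So $I-t$ activates $B_{n+1}$.

\myparagraph{Case 2: some slot is undecided}
We choose a new leader $p$ and a new set $F$ of followers.
\begin{itemize}[itemsep=1pt]
\item If slot $n$ is undecided, let $p=n$, and let $F$ consist of the decided
slots and the followers of $B_m$.
\item If slot $n$ is decided, let $p$ be any undecided slot, and let $F$
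consist of the decided slots.
\end{itemize}
In both cases, for all $\ell,\ell'\in L$:
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item\label{i:one} $p\notin F$, and every slot outside $F$ is undecided;
\item\label{i:two} if $s\notin F$, then $R\sym{1,a_{s,\ell}}\subseteq I$;
\item\label{i:three} if $s\in F$ is undecided, then
$R\sym{a_{s,\ell},a_{p,\ell'}}\subseteq I$.
\end{enumerate}
Property \ref{i:one} is immediate. For \ref{i:two}, if $s$ is free in $B_m$ we
use \ref{b:free}. If $s\notin F$ is a follower of $B_m$, then slot $n$ must be
decided, and we use \ref{b:follow} together with $a_{n,\ell_n}=1$. For
\ref{i:three}, an undecided slot in $F$ exists only when $p=n$. It is then a
follower of $B_m$, and we use \ref{b:follow}.

Let $k=|F|$, so that $k\le n-1$. We show that $I-t$ activates $B_k$. Choose a
permutation $\pi$ of the slots with $\pi(\{1,\ldots,k\})=F$ and $\pi(n)=p$.
Define tuples $\bar c_s=(c_{s,\ell})_{\ell\in L}$ by
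\[
\bar c_s=
\begin{cases}
(a_{s,\ell})_{\ell\in L} & \text{if $s$ is undecided,}\\
\bar e_{\ell_s} & \text{if $s$ is decided.}
\end{cases}
\]
Since $a_{s,\ell_s}=1$ for decided $s$, we have
\begin{equation}\label{eq:zero}
c_{s,\ell}\in\{0,a_{s,\ell}\}\qquad\text{for all $s$ and $\ell$.}
\end{equation}
Now map the variables of $B_k$ by
\[
u_k\mapsto 1,\qquad b^k\mapsto\beta,\qquad
x^k_{i,\ell}\mapsto c_{\pi(i),\ell}.
\]
We go through the atoms of $B_k$, writing $s=\pi(i)$ for the image of a slot
$i$. Only \ref{b:zero}--\ref{b:follow} involve $R$, so for the others it is
enough to find the image in $I$.
\begin{description}[font=\normalfont,itemsep=2pt]
\item[\ref{b:leq}] By \eqref{eq:zero}, each image is $\Leq(1,\beta)$,
$\Leq(0,\beta)$ or $\Leq(a_{s,\ell},\beta)$. The first is in $I$ by
\eqref{eq:on}, and the others are in $h(B_m)$.
\item[\ref{b:hot}] The facts $\Hot(\beta,\bar e_\ell)$ are in $h(B_m)$. The
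fact $\Hot(\beta,\bar c_s)$ is one of them if $s$ is decided. Otherwise it is
the image under $h$ of $\Hot(b^m,\bar x^m_s)$.
\item[\ref{b:p}] By \eqref{eq:zero}, the image is $P_\ell(0)\in\Tab$ or
$P_\ell(a_{s,\ell})\in h(B_m)$.
\item[\ref{b:clash}] If an argument of the image is $0$, then by
\eqref{eq:zero} the image is $\Clash(0,0)\in\Tab$ or belongs to some
$\Clash\sym{0,a_{s,\ell}}\subseteq h(B_m)$. Otherwise the image is
$\Clash(a_{s,\ell},a_{s',\ell'})$, where $\ell,\ell'$ clash and $s\ne s'$
because $\pi$ is injective. This fact is in $h(B_m)$.
\item[\ref{b:zero}] The image is $R(0,0)\in\Tab$ or belongs to
$R\sym{0,a_{s,\ell}}\subseteq h(B_m)$. It has an argument $0$, so it is not $t$.
\item[\ref{b:free}] Here $i>k$, so $s\notin F$ and $s$ is undecided. The images
are $R\sym{1,a_{s,\ell}}$. They are in $I$ by \ref{i:two}, and they differ from
$t$ because $a_{s,\ell}\ne1$.
\item[\ref{b:follow}] Here $i\le k$, so $s\in F$. The images are
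$R\sym{c_{s,\ell},a_{p,\ell'}}$. They differ from $t$ because $p$ is undecided.
If $s$ is undecided, they are in $I$ by \ref{i:three}. If $s$ is decided and
$c_{s,\ell}=1$, they are in $I$ by \ref{i:two} applied to $p$. If $s$ is
decided and $c_{s,\ell}=0$, they are images under $h$ of atoms \ref{b:zero} of
$B_m$.
\end{description}
So $I-t$ activates $B_k$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:false} and~\ref{lem:true}, $t$ is critical for $Q$ if and
only if $\Psi$ is false. Moreover, if there is any witness then there is one
over $\{0,1\}$. Together with the upper bound, this proves the theorem.
\end{proof}

\section{Unary Critical Tuples}\label{sec:unary}

The reduction relies on $R$ being binary: in \ref{b:follow}, one argument
records a literal while the other keeps the atom away from $t$. We now show
that this cannot be avoided. Throughout the section $R$ is unary and $t=R(c)$.
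The other relations have arbitrary arity.

If $t$ is an atom of $Q$, then it is clearly critical, so we assume
$t\notin Q$. Let $X$ be the set of variables $x$ with $R(x)\in Q$. For
$S\subseteq X$, let $\sigma_S$ be the substitution that replaces the variables
of $S$ by $c$, and let $Q[S]=\sigma_S(Q)$. We treat $Q[S]$ as an instance by
viewing its variables as fresh values. Homomorphisms between such instances may
move these values, but they fix $c$ and the constants of $Q$. We abbreviate
$\sigma_{\{x\}}$ and $Q[\{x\}]$ to $\sigma_x$ and $Q[x]$.

A \emph{core} of an instance $J$ is a smallest subset of $J$ to which $J$ has a
homomorphism. We use the standard fact that if two instances have homomorphisms
to each other, then their cores are isomorphic \cite{CM77,HN92}.

\begin{theorem}\label{thm:canonical}
Let $t=R(c)$ be a unary fact that is not an atom of $Q$. Then $t$ is critical
for $Q$ if and only if, for some $x\in X$, the core of $Q[x]$ is a witness.
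\end{theorem}

Call $S\subseteq X$ \emph{fatal} if $Q[S]$ is a witness. We always have
$Q[S]\models Q$, so this just means that $Q[S]-t\not\models Q$. The empty set
is not fatal.

\begin{lemma}\label{lem:fatal}
If $h$ is a homomorphism from $Q$ to a witness $I$, then
$S=\{x\in X : h(x)=c\}$ is fatal.
\end{lemma}

\begin{proof}
We can write $h=h'\circ\sigma_S$ for a homomorphism $h'$ from $Q[S]$ to $I$. An
$R$-fact of $Q[S]$ other than $t$ has as its argument either a constant other
than $c$ or a variable of $X\setminus S$. In neither case does $h'$ send it to
$t$. So $h'$ maps $Q[S]-t$ into $I-t$, and therefore $Q[S]-t\not\models Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:canonical}]
One direction is trivial. For the other, suppose that $t$ is critical. We will
find a fatal set $S$, a variable $x\in S$, and a homomorphism from $Q[S]$ to
$Q[x]$. This is enough. There is also a homomorphism from $Q[x]$ to $Q[S]$, so
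the two instances have isomorphic cores. The core of $Q[S]$ is a subset of a
witness and satisfies $Q$, so it is a witness.

\myparagraph{A cycle of fatal sets}
Fatal sets exist by Lemma~\ref{lem:fatal}. For each inclusion-minimal fatal set
$S$, choose $x_S\in S$. Since $S\setminus\{x_S\}$ is not fatal, we can choose a
homomorphism
\[
f_S: Q\to Q[S\setminus\{x_S\}]-t .
\]
No variable of $X$ is sent to $c$ by $f_S$. So the homomorphism
$\sigma_{x_S}\circ f_S$ from $Q$ to the witness $Q[S]$ sends $y\in X$ to $c$
exactly when $f_S(y)=x_S$. By Lemma~\ref{lem:fatal}, the set of these variables
$y$ is fatal. Choose a minimal fatal subset $S'$ of it.

There are finitely many minimal fatal sets, so the map $S\mapsto S'$ has a
cycle $S_0,S_1,\ldots,S_q=S_0$, with $q\ge1$ and $S_{i+1}=S_i'$. Put
$x_i=x_{S_i}$ and $f_i=f_{S_i}$. Then $f_i$ sends every variable of $S_{i+1}$
to $x_i$. Hence there is a homomorphism $g_i$ from $Q[S_{i+1}]$ to $Q[S_i]$
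with
\[
g_i\circ\sigma_{S_{i+1}}=\sigma_{x_i}\circ f_i .
\]

\myparagraph{Lifting the cycle to atoms}
For each atom $A$ of $Q$ and each $0\le i<q$, choose an atom $F_i(A)$ of $Q$
such that
\[
\sigma_{S_i\setminus\{x_i\}}(F_i(A))=f_i(A).
\]
It follows that $g_i(\sigma_{S_{i+1}}(A))=\sigma_{S_i}(F_i(A))$. Write $A[j]$
for the term in position $j$ of $A$. The only term that
$\sigma_{S_i\setminus\{x_i\}}$ sends to $x_i$ is $x_i$ itself. So
$A[j]\in S_{i+1}$ implies $F_i(A)[j]=x_i\in S_i$.

Let $g=g_0\circ\cdots\circ g_{q-1}$, which is a homomorphism from $Q[S_0]$ to
itself, and let $G=F_0\circ\cdots\circ F_{q-1}$. Composing the two observations
above around the cycle gives, for all $A$ and $j$,
\begin{equation}\label{eq:cycle}
g(\sigma_{S_0}(A))=\sigma_{S_0}(G(A)),
\qquad\qquad
A[j]\in S_0~\Longrightarrow~G(A)[j]=x_0 .
\end{equation}

Since $G$ maps a finite set to itself, there is $N\ge1$ with
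$G^N\circ G^N=G^N$. Let $A$ be an atom of $Q$ and let $B=G^N(A)$, so that
$G^N(B)=B$. If $B[j]\in S_0$, then \eqref{eq:cycle} and $x_0\in S_0$ give
$B[j]=G^N(B)[j]=x_0$. So no variable of $S_0$ other than $x_0$ occurs in $B$,
and
\[
g^N(\sigma_{S_0}(A))=\sigma_{S_0}(B)=\sigma_{x_0}(B)\in Q[x_0].
\]
Thus $g^N$ is a homomorphism from $Q[S_0]$ to $Q[x_0]$.
\end{proof}

With the instances fixed in advance, the outer existential quantifier of the
$\sigtwo$ algorithm is no longer needed.

\begin{corollary}\label{cor:unary}
The problem $\Crit(Q,t)$, as $Q$ ranges over Boolean CQs and $t$ over unary
facts, is in $\PNPpar$ and is $\coNP$-hard. In particular, it is not
$\sigtwo$-hard unless the polynomial hierarchy collapses.
\end{corollary}

\begin{proof}
Assume $t\notin Q$. For every $x\in X$ and every $k\le|Q|$, we put two
questions to the $\NP$ oracle:
\begin{enumerate}[label=(\alph*),itemsep=1pt]
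\item Is there a homomorphism from $Q[x]$ to a subset $J$ of $Q[x]$ with at
most $k$ facts?
\item Is there such a $J$ that also satisfies $J-t\models Q$?
\end{enumerate}
For the least $k$ at which (a) has a positive answer, the possible sets $J$ are
the cores of $Q[x]$, and these are all isomorphic. So the core is a witness
exactly when (b) has a negative answer for this $k$. The upper bound now
follows from Theorem~\ref{thm:canonical}.

For the lower bound, take a graph $H$ and regard its vertices as variables. Let
$x$ be a further variable, and let $c,d,k_1,k_2,k_3$ be distinct constants. The
query consists of $R(x)$, the atoms $\kw{Link}(x,v)$ for the vertices of $H$,
and the atoms $E(v,v')$ for its edges. It also contains the ground atoms
$R(d)$, $\kw{Link}(d,k_i)$, and $E(k_i,k_j)$ for $i\ne j$. If $H$ is
3-colourable, the query is equivalent to its ground part, and $R(c)$ is not
critical. A homomorphism from $Q$ to $Q[x]-R(c)$ must send $x$ to $d$, and so
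yields a 3-colouring. Hence $Q[x]$ is a witness if $H$ is not 3-colourable.
\end{proof}

\section{Extensions and Special Cases}\label{sec:ext}

We now strengthen Theorem~\ref{thm:main} in two ways, and then return to
security.

\myparagraph{Fixed schemas}
The schema of Section~\ref{subsec:reduction} depends on $\Psi$. However, only a
fact of $R$ is ever deleted, so we are free to re-encode the other relations.

\begin{proposition}\label{prop:fixed}
There is a fixed schema of four binary relations over which $\Crit(Q,R(1,1))$
is $\sigtwo$-hard, for queries whose only constants are $0$ and $1$.
\end{proposition}

\begin{proof}
Let $Q$ and $t$ be as in Section~\ref{subsec:reduction}. The new schema
consists of $R$, $\kw{First}$, $\kw{Next}$ and $\kw{Last}$. Number the pairs
$(A,i)$, where $A\ne R$ is an old relation and $i$ is a position of $A$, by
distinct integers $\nu(A,i)=1,2,\ldots$

The \emph{gadget} for an atom $A(\bar a)$ has a fresh root and, for each $i$, a
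directed path from the root to $a_i$ whose inner nodes are fresh. The path
consists of a $\kw{First}$ edge, then $\nu(A,i)$ many $\kw{Next}$ edges, then a
$\kw{Last}$ edge. For a query or instance $J$, let $\enc(J)$ keep the $R$-atoms
of $J$ and replace every other atom by its gadget. For an instance $I'$ of the
new schema, let $\dec(I')$ contain the $R$-facts of $I'$, and each fact
$A(\bar a)$ whose gadget has a homomorphism to $I'$ fixing $\bar a$.

By construction, $I'\models\enc(Q)$ if and only if $\dec(I')\models Q$, and
$\dec(I'-t)=\dec(I')-t$. So $I'$ is a witness for $\enc(Q)$ if and only if
$\dec(I')$ is a witness for $Q$.

It remains to see that every instance $I$ has the form $\dec(I')$. In fact
$\dec(\enc(I))=I$. A homomorphism from a gadget to $\enc(I)$ sends the root to
a root, since only roots have outgoing $\kw{First}$ edges. It then sends each
path onto a path of the same length from that root, and the length determines
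the relation and the position.
\end{proof}

\myparagraph{Queries without constants}
The two constants can be moved from the query into the fact.

\begin{proposition}\label{prop:noconst}
There are a fixed schema, with one relation of arity four and three binary
relations, and a fixed fact $t'$, such that $\Crit(Q',t')$ is $\sigtwo$-hard
for queries $Q'$ without constants.
\end{proposition}

\begin{proof}
Take a query $Q$ produced by Proposition~\ref{prop:fixed}, and let $t=R(1,1)$.
Replace the constants $0$ and $1$ by fresh variables $v_0$ and $v_1$, and then
replace each atom $R(y,z)$ by $R'(y,z,v_0,v_1)$. Call the result $Q'$, and let
$t'=R'(1,1,0,1)$.

Let $I$ be a witness for $Q$ and $t$. Obtain $I'$ by replacing each $R(a,b)$
with $R'(a,b,0,1)$. As $Q'$ has an $R'$-atom, every homomorphism from $Q'$ to
$I'$ sends $(v_0,v_1)$ to $(0,1)$. So these homomorphisms correspond to those
from $Q$ to $I$, with $t'$ corresponding to $t$. Hence $I'$ is a witness.

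Conversely, let $I'$ be a witness for $Q'$ and $t'$. Let $I$ consist of the
binary facts of $I'$ and the facts $R(a,b)$ such that $R'(a,b,0,1)\in I'$. A
homomorphism from $Q'$ to $I'$ has $t'$ in its image, so it sends $(v_0,v_1)$
to $(0,1)$. This shows that $I\models Q$. A homomorphism from $Q$ to $I-t$
would give one from $Q'$ to $I'-t'$. Hence $I$ is a witness.
\end{proof}

\myparagraph{Perfect security}
The complexity of security is now immediate.

\begin{corollary}\label{cor:secure}
The problem $\Sec(S,V)$, as $S$ and $V$ range over Boolean CQs, is
$\pitwo$-complete. Hardness holds over a fixed schema of binary relations, for
the fixed secret $S=R(1,1)$.
\end{corollary}

\begin{proof}
To refute security, guess a fact and homomorphic images of $S$ and $V$, and
check with a $\coNP$ test that both images are witnesses for that fact. For the
lower bound, the only critical fact of the query $S=R(1,1)$ is $R(1,1)$ itself.
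So $\Sec(S,V)$ holds exactly when $R(1,1)$ is not critical for $V$, and
Proposition~\ref{prop:fixed} applies.
\end{proof}

By the last part of Theorem~\ref{thm:main}, when the schema is part of the
input, the condition of Theorem~\ref{thm:ms} is $\pitwo$-hard for every fixed
domain $D$ that contains $0$ and $1$.

\myparagraph{Summary}
The following table collects our results.

\begin{center}
\small
\begin{tabular}{l|lll}
Problem & Restriction & Complexity & Reference\\
\hline
$\Crit$ & none & $\sigtwo$-complete & Thm.~\ref{thm:main}\\
$\Crit$ & fixed binary schema, fixed fact & $\sigtwo$-complete &
Prop.~\ref{prop:fixed}\\
$\Crit$ & no constants, fixed schema, fixed fact & $\sigtwo$-complete &
Prop.~\ref{prop:noconst}\\
$\Crit$ & unary fact & $\coNP$-hard, in $\PNPpar$ & Cor.~\ref{cor:unary}\\
\hline
$\Sec$ & none, or fixed schema and secret & $\pitwo$-complete &
Cor.~\ref{cor:secure}\\
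\hline
\end{tabular}
\end{center}

\section{Conclusions}\label{sec:conc}

We have determined the complexity of critical tuples and of perfect security
for conjunctive queries. This answers the question of Kostylev and Suciu and
restores the bounds stated by Miklau and Suciu. Two special cases are not
settled here. For unary facts, a gap remains between $\coNP$ and $\PNPpar$. We
also do not know whether criticality stays $\sigtwo$-hard when the schema is a
single binary relation, since the encoding in Proposition~\ref{prop:fixed}
needs relations from which nothing is deleted.

\end{document}
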